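\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.75}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Density estimates for diffusions under a local strong\\ H\"ormander condition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the small-time density bounds of Bally, Caramellino and Pigato for a diffusion whose vector fields and first order Lie brackets span $\R^n$ at the starting point. The hypotheses are unchanged: the coefficients may depend on time and grow linearly, and the drift is not tied to the diffusion vector fields. The lower and the upper bounds are both deduced from one H\"older estimate for the rescaled density, which requires a single integration by parts. All the non-degeneracy comes from the Gram matrix of the constant function and the Brownian coordinates. We do not use Norris' lemma, local inversion or localized densities, and the lower bound is obtained on balls of any radius.
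\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Bally, Caramellino and Pigato \cite{BCP}. That theorem concerns the density of the $\R^n$-valued solution of
\begin{equation}\label{sde}
dX_t=\sum_{j=1}^d\sigma_j(t,X_t)\circ dW^j_t+b(t,X_t)\,dt,\qquad X_0=x_0,
\end{equation}
a Stratonovich equation driven by a $d$-dimensional Brownian motion $W$. The vectors $\sigma_j(0,x_0)$ span a subspace whose dimension $k$ may be smaller than $n$. The only non-degeneracy required is
\begin{equation}\label{hor}
\mathrm{Span}\{\sigma_i(0,x_0),\,[\sigma_i,\sigma_j](0,x_0)\,:\,i,j=1,\dots,d\}=\R^n .
\end{equation}
At time $\delta$, the displacement of $X$ has size $\sqrt\delta$ along that subspace and size $\delta$ across it. Both scales are recorded by the matrix $A_\delta$ with columns $\sqrt\delta\,\sigma_i(0,x_0)$ and $\delta[\sigma_i,\sigma_j](0,x_0)$, $i\ne j$, and by the norm $|y|_{A_\delta}=\langle(A_\delta A_\delta^T)^{-1}y,y\rangle^{1/2}$. Under Assumption \ref{growth} below, the density $p_{X_\delta}$ of $X_\delta$ satisfies:
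\begin{description}
\item[\normalfont\textsc{[lower bound]}] for each $r>0$ and all small $\delta$,
\[
p_{X_\delta}(y)\ge \frac1{C\,\delta^{n-k/2}}\qquad\text{whenever }|y-x_0-b(0,x_0)\delta|_{A_\delta}\le r;
\]
\item[\normalfont\textsc{[upper bound]}] for each $p>1$, all $\delta\le1$ and all $y$,
\[
p_{X_\delta}(y)\le\frac{C}{\delta^{n-k/2}\,(1+|y-x_0|_{A_\delta}^p)} .
\]
\end{description}
For bounded coefficients the decay is exponential. The full statement is Theorem \ref{main}. In \cite{BCP} the lower bound is given for some small $r$.

For smooth time-homogeneous coefficients and brackets of any order, Kusuoka and Stroock \cite{KS3} proved Gaussian bounds in the control distance when the drift is generated by the diffusion vector fields. Asymptotics on the diagonal are due to Ben Arous and L\'eandre \cite{BA,BAL}. The setting \eqref{sde}--\eqref{hor} is that of \cite{BCP}, where the estimates are designed for an application to tube probabilities; see \cite{BCP19}.

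The two bounds have separate proofs in \cite{BCP}. For the lower bound, $[0,\delta]$ is cut into $d$ pieces so as to exhibit a conditionally Gaussian vector of dimension $d^2$. This vector is treated with a quantitative inverse function theorem on a localizing event, and the remainder is removed by a comparison theorem for localized densities. The upper bound rests on a refined Norris lemma, which also enters the lower bound.

Here we work throughout with $F=(A_\delta A_\delta^T)^{-1/2}(X_\delta-x_0)$ and prove one estimate (Proposition \ref{holder}): on every unit ball $K$, the $C^{1/2}$ norm of the density of $F$ is at most $C\,\PR(F\in K)^{1/2}$, uniformly in $\delta$. The upper bounds then reduce to moment bounds for $F$. The lower bound reduces to a lower bound for the probability of a ball of fixed radius, and for this the Taylor remainder only has to be small in $L^1$. The non-degeneracy needed in both steps comes from the Gram matrix of $1,W^1,\dots,W^d$ in $L^2(0,1)$ (Lemma \ref{gram}).

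Several ingredients have earlier sources. The normalization by $A_\delta$, the conjugation of the tangent flow in Lemma \ref{cov}, and the use of such a Gram matrix as a conditional covariance are taken from \cite{BCP}. Bounding a Malliavin matrix through a Taylor expansion on a shorter time interval is an idea of Kusuoka and Stroock \cite{KS2}. Comparing a rescaled, uniformly non-degenerate diffusion with its principal term is the approach of \cite{BA,BAL}; see also Habermann \cite{Hab} and, for a weak H\"ormander condition, Pigato \cite{Pig}. It is known that one integration by parts yields a H\"older density \cite{Shi,BC}, and applying Sobolev's embedding to a root of the density is a standard device, cf.\ \cite{Bog}. The conclusion of Lemma \ref{positive} is classical as well \cite{KS3}. We prove all of these in the form we need, so that no result on hypoelliptic diffusions is quoted.

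One further point arises for unbounded coefficients. The It\^o drift of \eqref{sde} need not be Lipschitz under Assumption \ref{growth}, as $\sigma(x)=x+\sin x$ shows in dimension one. The moment bounds for the tangent flow, treated as standard in \cite{BCP}, then do not follow directly from Gronwall's lemma. We derive them from a weighted energy estimate. Such estimates have been used for singular elliptic equations by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} and by Luo and Zhao \cite{LZ}.

Section \ref{sec-main} contains the hypotheses and the theorem. The H\"older estimate is proved in Section \ref{sec-scale}, the lower bound in Section \ref{sec-lower} and the upper bounds in Section \ref{sec-upper}. Appendix \ref{app} deals with the tangent flow, and can be skipped if the $\sigma_j$ are bounded.

\section{Notations and main results}\label{sec-main}

We write $\nabla f$ for the Jacobian matrix in the space variable, $\partial_gf=(\nabla f)g$ and $[g,f]=\partial_gf-\partial_fg$. For a matrix $M$, $|M|$ is the operator norm. If $M$ is symmetric, $\lambda_*(M)$ is its smallest eigenvalue. For $i,j=1,\dots,d$ set
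\[
a_j=\sigma_j(0,x_0),\qquad a_{ij}=\partial_{\sigma_i}\sigma_j(0,x_0),\qquad c_{ij}=a_{ij}-a_{ji}=[\sigma_i,\sigma_j](0,x_0),
\]
and let $k=\dim\mathrm{Span}\{a_1,\dots,a_d\}$. The matrix $A_\delta$ enters only through
\begin{equation}\label{S}
S_\delta=A_\delta A_\delta^T=\delta\sum_{j}a_ja_j^T+\delta^2\sum_{i\neq j}c_{ij}c_{ij}^T,\qquad |y|_{A_\delta}=|S_\delta^{-1/2}y| .
\end{equation}
The next three hypotheses are those of \cite{BCP}. The coefficients are Borel, and no further regularity of $b$ in time is assumed.

\begin{assumption}\label{growth}
For some $\kappa>0$, all $t\in[0,1]$ and all $x\in\R^n$,
\begin{gather*}
|b(t,x)|+\sum_{j=1}^d\Big(|\sigma_j(t,x)|+\sum_{|\alpha|\le2}|\partial_x^\alpha\partial_t\sigma_j(t,x)|\Big)\le\kappa(1+|x|),\\
\sum_{1\le|\alpha|\le3}|\partial_x^\alpha b(t,x)|+\sum_{j=1}^d\sum_{1\le|\alpha|\le4}|\partial_x^\alpha\sigma_j(t,x)|\le\kappa .
\end{gather*}
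\end{assumption}

\begin{assumption}\label{nondeg}
Condition \eqref{hor} holds, that is, $\lambda:=\lambda_*(S_1)^{1/2}>0$.
\end{assumption}

\begin{assumption}\label{bounded}
The functions $\partial_x^\alpha b$, $\partial_x^\alpha\sigma_j$ and $\partial_x^\alpha\partial_t\sigma_j$, for $0\le|\alpha|\le4$ and $1\le j\le d$, are bounded by $\kappa$ on $[0,1]\times\R^n$.
\end{assumption}

\begin{theorem}\label{main}
Under Assumptions \ref{growth} and \ref{nondeg}, $X_\delta$ has a continuous density $p_{X_\delta}$ for each $\delta\in(0,1]$, with the following properties.
\begin{enumerate}
\item[\rm(1)] For every $r>0$ there are $\delta_*,C>0$ such that, if $\delta\le\delta_*$ and $|y-x_0-b(0,x_0)\delta|_{A_\delta}\le r$,
\[
p_{X_\delta}(y)\ge\frac1{C\,\delta^{n-k/2}} .
\]
\item[\rm(2)] For every $p>1$ there is $C>0$ such that, for all $\delta\le1$ and $y\in\R^n$,
\[
p_{X_\delta}(y)\le\frac1{\delta^{n-k/2}}\,\frac C{1+|y-x_0|_{A_\delta}^p} .
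\]
\item[\rm(3)] If Assumption \ref{bounded} holds too, there is $C>0$ such that, for all $\delta\le1$ and $y\in\R^n$,
\[
p_{X_\delta}(y)\le\frac C{\delta^{n-k/2}}\exp\Big(-\frac1C|y-x_0|_{A_\delta}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.4]{BCP}, with $r$ arbitrary in (1). We first prove the three bounds with $\sqrt{\det S_\delta}$ in place of $\delta^{n-k/2}$. In that form, the constants depend only on $n,d,\kappa$, an upper bound for $|x_0|$, a lower bound for $\lambda$, and $r$ or $p$. We do not make this dependence explicit.
\end{remark}

We use the notation of \cite{Nua} for Malliavin calculus. The derivative $D$ takes values in $\mathcal H=L^2(\R_+;\R^d)$, $D^*$ is its adjoint, and $\DD^{2,\infty}=\bigcap_p\DD^{2,p}$. Besides It\^o calculus and the basic properties of $D$, we rely on three textbook facts.
\begin{itemize}
\item If the It\^o coefficients of an equation have bounded space derivatives of orders one to three, then its solution is $C^2$ in the starting point and belongs to $\DD^{2,\infty}$. The derivatives solve the formally differentiated equations and have moments of all orders (\cite[Chapter 4]{Kun}, \cite[Sections 2.2 and 2.3]{Nua}).
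\item Meyer's inequality: $\|D^*u\|_p\le c_p\|u\|_{\DD^{1,p}(\mathcal H)}$ for $1<p<\infty$ \cite[Section 1.5]{Nua}.
\item Morrey's inequality: if $K\subset\R^n$ is a closed ball of radius one and $p>n$, then $\|g\|_{C^{1-n/p}(K)}\le c_{n,p}\|g\|_{W^{1,p}(K)}$ for $g\in C^1(K)$ \cite[Section 5.6]{Ev}. The H\"older norm is the sum of the supremum norm and the H\"older seminorm.
\end{itemize}

\section{Rescaling of the diffusion}\label{sec-scale}

Assumptions \ref{growth} and \ref{nondeg} are in force from now on. Constants $C,c>0$ may change from line to line, and never depend on $\delta\in(0,1]$ or on other time variables. For a family of random variables, $U=\cO(h)$ means that $\|U\|_p\le C_ph$ for every $p<\infty$. By the H\"older, Minkowski and Burkholder inequalities, such bounds can be multiplied, and an adapted process $U_s=\cO(s^\beta)$, $\beta\ge0$, satisfies
\[
\int_0^tU_s\,ds=\cO(t^{\beta+1}),\qquad\int_0^tU_s\,dW^j_s=\cO(t^{\beta+1/2}).
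\]

\subsection{Stochastic Taylor expansions}

Put $\sigma_0=b+\frac12\sum_{j=1}^d\partial_{\sigma_j}\sigma_j$ and $W_t^0=t$, so that \eqref{sde} reads $dX_t=\sum_{j=0}^d\sigma_j(t,X_t)\,dW^j_t$. The tangent flow $Y$ and its inverse $Z$ start from $\Id$ and solve
\begin{equation}\label{YZ}
dY_t=\sum_{j=0}^d\nabla\sigma_j\,Y_t\,dW^j_t,\qquad
dZ_t=-\sum_{j=0}^dZ_t\nabla\sigma_j\,dW_t^j+\sum_{j=1}^dZ_t(\nabla\sigma_j)^2\,dt,
\end{equation}
the coefficients being evaluated at $(t,X_t)$. In sums without explicit limits, the indices range over $1,\dots,d$. Define
\[
g_j(t)=Z_t\,\sigma_j(t,X_t),\qquad j=1,\dots,d .
\]

\begin{lemma}\label{flow}
For $t\le1$, the variables $X_t,Y_t,Z_t$ are $\cO(1)$, and $X_t\in\DD^{2,\infty}$. For $r,s\le t$,
\[
D^j_sX_t=Y_t\,g_j(s),\qquad D_rD_sX_t=\cO(1).
\]
\end{lemma}

If $\sigma_1,\dots,\sigma_d$ are bounded, then $\sigma_0$ has bounded derivatives and this is the textbook fact recalled above. The general case is proved in Appendix \ref{app}. The coefficients in \eqref{sde} and \eqref{YZ} grow polynomially, so Lemma \ref{flow} gives
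\begin{equation}\label{half}
X_t-x_0,\quad Y_t-\Id,\quad Z_t-\Id\quad\text{are all }\cO(\sqrt t).
\end{equation}

\begin{lemma}\label{taylor}
For $t\le1$,
\begin{align}
g_j(t)&=a_j+\sum_ic_{ij}W^i_t+\cO(t),\label{exp-g}\\
X_t-x_0&=\sum_ja_jW^j_t+\sum_{i,j}a_{ij}\int_0^tW^i_s\circ dW^j_s+\int_0^tb(s,x_0)\,ds+\cO(t^{3/2}).\label{exp-X}
\end{align}
\end{lemma}

\begin{proof}
For $1\le j\le d$, It\^o's formula gives
\[
d\sigma_j(t,X_t)=\sum_i\partial_{\sigma_i}\sigma_j(t,X_t)\,dW^i_t+\cO(1)\,dt,\qquad
dg_j(t)=\sum_iZ_t[\sigma_i,\sigma_j](t,X_t)\,dW^i_t+\cO(1)\,dt .
\]
The first derivatives of $\partial_{\sigma_i}\sigma_j$ in $(t,x)$ grow polynomially. By \eqref{half}, the integrands of $dW^i_t$ are therefore $a_{ij}+\cO(\sqrt t)$ and $c_{ij}+\cO(\sqrt t)$. This proves \eqref{exp-g}, and also $\sigma_j(t,X_t)=a_j+\sum_ia_{ij}W^i_t+\cO(t)$. In the same way, $\sigma_0(t,X_t)=b(t,x_0)+\frac12\sum_ja_{jj}+\cO(\sqrt t)$. Inserting these expansions in the It\^o equation for $X$ gives \eqref{exp-X}.
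\end{proof}

We now rescale. Set
\[
T=S_\delta^{-1/2},\qquad F=T(X_\delta-x_0).
\]
By \eqref{S} we have $\lambda^2\delta^2\,\Id\le S_\delta\le C\delta\,\Id$ and $\delta a_ja_j^T\le S_\delta$. Hence
\begin{equation}\label{T}
|T|\le C/\delta,\qquad|T^{-1}|\le C\sqrt\delta,\qquad|Ta_j|\le1/\sqrt\delta .
\end{equation}
The two lemmas give $X_\delta-x_0=\sum_ja_jW^j_\delta+\cO(\delta)$ and $D^j_sX_\delta=a_j+\cO(\sqrt\delta)$ for $s\le\delta$. By \eqref{T}, it follows that $F=\cO(1)$, $D_sF=\cO(\delta^{-1/2})$ and $D_rD_sF=\cO(\delta^{-1})$. These derivatives vanish unless $r,s\le\delta$, so
\begin{equation}\label{sobolev}
\|F\|_{\DD^{2,p}}\le C_p\qquad\text{for every }p<\infty .
\end{equation}

\subsection{Malliavin covariance matrix}

\begin{lemma}\label{gram}
Let $B$ be a standard Brownian motion in $\R^d$, and let $\Gamma$ be the Gram matrix of the functions $1,B^1,\dots,B^d$ in $L^2(0,1)$. Then $1/\lambda_*(\Gamma)$ has moments of all orders.
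\end{lemma}

\begin{proof}
We have $\lambda_*(\Gamma)\ge\det\Gamma/(\tr\Gamma)^d$ and $\det\Gamma=\prod_j\rho_j^2$, where $\rho_j$ is the distance in $L^2(0,1)$ from $B^j$ to $V=\mathrm{Span}\{1,B^1,\dots,B^{j-1}\}$. Since $\tr\Gamma$ has all moments, it is enough to treat $1/\rho_j$. We condition on $B^1,\dots,B^{j-1}$, which fixes $V$.

Choose a deterministic subspace $E\subset L^2(0,1)$ of dimension $N+d$. For $e\ne0$, the variance of $\langle B^j,e\rangle$ is $\int_0^1(\int_t^1e)^2dt>0$. So the projection of $B^j$ on $E$ is Gaussian with covariance at least $c_N\Id$, for some $c_N>0$. Now $E\cap V^\perp$ contains a subspace of dimension $N$. The projection of $B^j$ on that subspace has norm at most $\rho_j$ and density at most $(2\pi c_N)^{-N/2}$. Thus $\PR(\rho_j\le\ve)\le C_N\ve^N$ for all $\ve>0$, and $N$ is arbitrary.
\end{proof}

\begin{lemma}\label{cov}
The matrix $\gamma=\sum_j\int_0^\delta D^j_sF\,(D^j_sF)^Tds$ satisfies $1/\lambda_*(\gamma)=\cO(1)$.
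\end{lemma}

\begin{proof}
Write $D^j_sF=J\,Tg_j(s)$ with $J=TY_\delta T^{-1}$. By \eqref{half} and \eqref{T},
\[
J^{-1}=\Id+T(Z_\delta-\Id)T^{-1}=\cO(1).
\]
Moreover $\lambda_*(\gamma)\ge\ell^2/|J^{-1}|^2$, where
\[
\ell=\inf_{|v|=1}\Big(\sum_j\int_0^\delta\langle g_j(s),Tv\rangle^2ds\Big)^{1/2}.
\]
So it suffices to show that $1/\ell=\cO(1)$.

Fix $\ve\in(0,1]$. We keep only the times $s\le\tau:=\ve\delta$, and use \eqref{exp-g} there. Let $\Lambda=\lambda_*(\Gamma)^{1/2}$, with $\Gamma$ built from the Brownian motion $B_u=\tau^{-1/2}W_{\tau u}$. The law of $\Lambda$ does not depend on $\tau$. For $|v|=1$ and $\xi=Tv$, the substitution $s=\tau u$ gives
\begin{align*}
\sum_j\int_0^\tau\Big\langle a_j+\sum_ic_{ij}W^i_s,\xi\Big\rangle^2ds
&=\sum_j\int_0^1\Big(\sqrt\tau\,\langle a_j,\xi\rangle+\sum_i\tau\langle c_{ij},\xi\rangle B^i_u\Big)^2du\\
&\ge\Lambda^2\langle S_\tau\xi,\xi\rangle\ \ge\ \Lambda^2\ve^2\langle S_\delta\xi,\xi\rangle=\Lambda^2\ve^2 .
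\end{align*}
Let $R_j(s)=\cO(s)$ be the remainder in \eqref{exp-g}. By the triangle inequality, $\ell\ge\ve\Lambda-\mathcal R$, where
\[
\mathcal R=\Big(\sum_j\int_0^\tau|TR_j(s)|^2ds\Big)^{1/2}=\cO(\delta^{-1}\tau^{3/2})=\cO(\ve^{3/2}).
\]
Lemma \ref{gram} and Markov's inequality now give, for every $p$,
\[
\PR(\ell\le\ve^{5/4})\le\PR(\Lambda\le2\ve^{1/4})+\PR(\mathcal R\ge\ve^{5/4})\le C_p\,\ve^{p/4}.
\]
As $\ve$ and $p$ are arbitrary, $1/\ell=\cO(1)$.
\end{proof}

\subsection{H\"older estimate for the rescaled density}

\begin{proposition}\label{holder}
The random vector $F$ has a continuous density $f_\delta$, and for every closed ball $K\subset\R^n$ of radius one,
\[
\|f_\delta\|_{C^{1/2}(K)}\le C\,\PR(F\in K)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $G$ be a standard Gaussian vector in $\R^n$ made of normalized increments of $W$ after time $1$, and let $F_\ve=F+\ve G$ for $\ve\in(0,1]$. Then $F_\ve$ has a smooth positive density $f^\ve$, and its Malliavin matrix is $\gamma_\ve=\gamma+\ve^2\Id$. Put $u_i=\sum_{l=1}^n(\gamma_\ve^{-1})_{il}DF^l_\ve$ and $H_i=D^*u_i$ for $i=1,\dots,n$. Since $D\gamma_\ve^{-1}=-\gamma_\ve^{-1}(D\gamma)\gamma_\ve^{-1}$, the bound \eqref{sobolev}, Lemma \ref{cov} and Meyer's inequality show that $H=\cO(1)$, uniformly in $\ve$. For $\varphi\in C_c^\infty(\R^n)$,
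\[
\E\,\partial_i\varphi(F_\ve)=\E\langle D\varphi(F_\ve),u_i\rangle_{\mathcal H}=\E[\varphi(F_\ve)H_i].
\]
This says that $(\nabla f^\ve/f^\ve)(F_\ve)=-\E[H\,|\,F_\ve]$.

Let $g=(f^\ve)^{1/(2n)}$, so that $|\nabla g|^{2n}\le|\nabla f^\ve/f^\ve|^{2n}f^\ve$. By the Jensen and Cauchy--Schwarz inequalities,
\[
\int_K\big(g^{2n}+|\nabla g|^{2n}\big)\le\E\big[(1+|H|^{2n})\mathbf 1_{\{F_\ve\in K\}}\big]\le C\,\PR(F_\ve\in K)^{1/2}.
\]
The H\"older norm is submultiplicative, so Morrey's inequality with $p=2n$ gives
\[
\|f^\ve\|_{C^{1/2}(K)}\le\|g\|_{C^{1/2}(K)}^{2n}\le C\,\PR(F_\ve\in K)^{1/2}.
\]
By the Arzel\`a--Ascoli theorem, $f^\ve$ converges locally uniformly along some sequence $\ve\to0$, and the limit is a density of $F$. Since $K$ is closed, $\limsup_{\ve\to0}\PR(F_\ve\in K)\le\PR(F\in K)$, and the estimate passes to the limit.
\end{proof}

Consequently $X_\delta$ has the continuous density
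\begin{equation}\label{change}
p_{X_\delta}(y)=\frac{f_\delta(z)}{\sqrt{\det S_\delta}},\qquad z=T(y-x_0),\qquad|z|=|y-x_0|_{A_\delta}.
\end{equation}
To evaluate the determinant, let $\mu_1,\dots,\mu_n\in[0,1]$ be the eigenvalues of $S_1^{-1/2}(\sum_ja_ja_j^T)S_1^{-1/2}$. Exactly $k$ of them are nonzero, and \eqref{S} gives $\det S_\delta=\det S_1\prod_{i=1}^n\big(\delta\mu_i+\delta^2(1-\mu_i)\big)$. The $i$th factor equals $\delta^2$ if $\mu_i=0$, and lies in $[\mu_i\delta,\delta]$ otherwise. Hence
\begin{equation}\label{det}
c\,\delta^{n-k/2}\le\sqrt{\det S_\delta}\le C\,\delta^{n-k/2}.
\end{equation}
It remains to bound $f_\delta$ from below and from above.

\section{Lower bound}\label{sec-lower}

\subsection{Density of the principal term}

Let $B$ be a standard Brownian motion in $\R^d$ and $m=d(d+1)/2$. Define
\[
\Theta=(B_1,I)\in\R^m,\qquad I=(I_{ij})_{i<j},\qquad I_{ij}=\int_0^1B^i_s\,dB^j_s .
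\]

\begin{lemma}\label{positive}
The vector $\Theta$ has a density which is bounded below by a positive constant on each bounded subset of $\R^m$.
\end{lemma}

\begin{proof}
Group the coordinates of $\Theta$ into the blocks $\Theta_j=(B^j_1,I_{1j},\dots,I_{j-1,j})$, $j=1,\dots,d$. Given $B^1,\dots,B^{j-1}$, the earlier blocks are fixed, and $\Theta_j$ is a centered Gaussian vector. Its covariance is the upper left $j\times j$ block of $\Gamma$, which is a.s.\ invertible by Lemma \ref{gram}. So the conditional law of $\Theta_j$ given $\Theta_1,\dots,\Theta_{j-1}$ is a mixture of non-degenerate Gaussian laws. It follows that $\Theta$ has a strictly positive density.

One convolution makes this positivity locally uniform, as in Steinhaus' theorem on sumsets. Let $\Theta'=(x,u)$ and $\Theta''=(x',u')$ be defined like $\Theta$, from the increments of $B$ on $[0,\frac12]$ and on $[\frac12,1]$. They are independent and, by scaling, have a common strictly positive density $h$. Moreover
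\[
\Theta=\big(x+x',\,(u_{ij}+u'_{ij}+x_ix'_j)_{i<j}\big).
\]
Thus $\Theta''=\Psi_\Theta(\Theta')$, where
\[
\Psi_{(y,w)}(x,u)=\big(y-x,\,(w_{ij}-u_{ij}-x_i(y_j-x_j))_{i<j}\big).
\]
Both $\theta\mapsto\Psi_\theta(\theta')$ and $\theta'\mapsto\Psi_\theta(\theta')$ are triangular bijections preserving the Lebesgue measure $|\cdot|$. In particular, $\Theta$ has the density
\begin{equation}\label{conv}
\theta\longmapsto\int_{\R^m}h(\theta')\,h(\Psi_\theta(\theta'))\,d\theta' .
\end{equation}
Let $\theta$ range over a bounded set, and let $K$ be the unit ball of $\R^m$. Choose a ball $K'$ containing $K$ and all the sets $\Psi_\theta(K)$, and then $\eta>0$ such that $|K'\cap\{h<\eta\}|\le|K|/3$. Each factor in \eqref{conv} is smaller than $\eta$ on at most a third of $K$. Hence the integral is at least $\eta^2|K|/3$.
\end{proof}

\subsection{Lower bound for the density of \texorpdfstring{$X_\delta$}{X}}

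\begin{proof}[Proof of Theorem \ref{main}(1)]
By \eqref{T}, $|Tb(0,x_0)\delta|\le C$. In view of \eqref{change} and \eqref{det}, it is enough to fix $r_0>0$ and to find $c,\delta_*>0$ such that $f_\delta(z)\ge c$ for $|z|\le r_0$ and $\delta\le\delta_*$.

\smallskip
STEP 1: the principal term of $F$. Build $\Theta$ from $B_u=\delta^{-1/2}W_{\delta u}$. For $i<j$ we have $\int_0^1B^j\,dB^i=B^i_1B^j_1-I_{ij}$, so
\[
\sum_{i,j}a_{ij}\int_0^\delta W^i_s\circ dW^j_s=\delta\sum_{i<j}c_{ij}I_{ij}+\delta\,q(B_1),\qquad
q(x)=\frac12\sum_ia_{ii}x_i^2+\sum_{i<j}a_{ji}x_ix_j .
\]
Define the linear map $L_\delta:\R^m\to\R^n$ by
\[
L_\delta(x,u)=\sqrt\delta\sum_ja_jx_j+\sqrt2\,\delta\sum_{i<j}c_{ij}u_{ij}.
\]
Then $L_\delta L_\delta^T=S_\delta$, so $M=TL_\delta$ has orthonormal rows. Also, $L_1$ has a right inverse of norm $1/\lambda$. We can therefore write $q=L_1(q_1,q_2)$, with quadratic maps $q_1,q_2$ that do not depend on $\delta$, and then $\delta q=L_\delta(\sqrt\delta\,q_1,q_2)$. Applying $T$ to \eqref{exp-X} and using \eqref{T}, we get
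\begin{equation}\label{principal}
F=M\widetilde\Theta+\beta+\cO(\sqrt\delta),\qquad
\widetilde\Theta=\big(B_1,\;I/\sqrt2+q_2(B_1)\big),\qquad\beta=T\int_0^\delta b(s,x_0)\,ds .
\end{equation}
Here $\beta$ is deterministic and $|\beta|\le C$.

The map taking $\Theta$ to $\widetilde\Theta$ does not depend on $\delta$. It has a constant Jacobian determinant and a polynomial inverse. So the conclusion of Lemma \ref{positive} holds for $\widetilde\Theta$ as well. In a suitable orthonormal basis of $\R^m$, $M$ is the projection on the first $n$ coordinates. Integrating the other coordinates over a unit cube, we find that the density of $M\widetilde\Theta+\beta$ is at least $c_0>0$ on $\{|z|\le r_0+1\}$, with $c_0$ independent of $\delta$.

\smallskip
STEP 2: from balls to points. Let $|z|\le r_0$ and $0<\rho\le\frac12$, and let $\omega_n$ be the volume of the unit ball of $\R^n$. By \eqref{principal} and Markov's inequality,
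\[
\PR(|F-z|\le2\rho)\ge\PR(|M\widetilde\Theta+\beta-z|\le\rho)-C\sqrt\delta/\rho\ge c_0\,\omega_n\rho^n-C\sqrt\delta/\rho .
\]
By Proposition \ref{holder}, the left side is at most $\omega_n(2\rho)^n\big(f_\delta(z)+C\sqrt\rho\,\big)$. Therefore
\[
f_\delta(z)\ge2^{-n}c_0-C\sqrt\rho-C\sqrt\delta\,\rho^{-n-1}.
\]
Choose $\rho$, and then $\delta_*$, so small that the right side is at least $2^{-n-1}c_0$ for $\delta\le\delta_*$.
\end{proof}

\section{Upper bound}\label{sec-upper}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Proposition \ref{holder}, applied to the unit ball around $z$, gives
\begin{equation}\label{tail}
f_\delta(z)\le C\,\PR(|F|\ge|z|-1)^{1/2}.
\end{equation}
Since $F=\cO(1)$, Markov's inequality yields $f_\delta(z)\le C_p/(1+|z|^p)$ for every $p$. With \eqref{change} and \eqref{det}, this is (2).

Suppose now that Assumption \ref{bounded} holds. Then $\sigma_0,\dots,\sigma_d$ are bounded, and $\sigma_1,\dots,\sigma_d$ are Lipschitz in $(t,x)$. We follow the dependence on $p\ge2$ by means of the inequality
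\[
\Big\|\int_0^tU_s\,dW^j_s\Big\|_p^2\le(p-1)\int_0^t\|U_s\|_p^2\,ds ,
\]
a consequence of It\^o's formula for the $p$th power \cite{Zak}. A first application gives $\|X_t-x_0\|_p\le C\sqrt{pt}$, and hence $\|\sigma_j(t,X_t)-a_j\|_p\le C\sqrt{pt}$. A second one gives
\[
\Big\|X_\delta-x_0-\sum_ja_jW^j_\delta\Big\|_p\le Cp\,\delta .
\]
By \eqref{T}, $\|F\|_p\le C_1p$, with $C_1$ independent of $p$ and $\delta$. For $u\ge2eC_1$, Markov's inequality with $p=u/(eC_1)$ gives $\PR(|F|\ge u)\le e^{-u/(eC_1)}$. So \eqref{tail} yields $f_\delta(z)\le Ce^{-|z|/C}$, and (3) follows from \eqref{change} and \eqref{det}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{flow}}\label{app}

The difficulty is that $\nabla\sigma_0$ contains second derivatives of $\sigma_j$ multiplied by $\sigma_j$, and so may grow linearly. This term disappears when we average over the starting point and integrate by parts. Morrey's inequality then brings us back to the point $x_0$.

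Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For $R\ge1$, put $\chi_R=\chi(\cdot/R)$. If $V$ has linear growth and $|\alpha|\ge1$, then $V\partial^\alpha\chi_R$ is bounded uniformly in $R$.

\begin{lemma}\label{energy}
Let $V_0,\dots,V_d:[0,1]\times\R^N\to\R^N$ be Borel and $C^2$ in space, with space derivatives locally bounded uniformly in time. Assume that
\[
|V_j(t,\xi)|\le\kappa'(1+|\xi|),\qquad|\dv V_j(t,\xi)|\le\kappa',\qquad j=0,\dots,d,
\]
and that the solution $\Xi_t(\xi)$ of $d\Xi_t=\sum_jV_j(t,\Xi_t)\circ dW^j_t+V_0(t,\Xi_t)\,dt$, $\Xi_0=\xi$, does not explode. Then, for every $p\ge1$, every bounded Borel set $Q\subset\R^N$ and every $t\le1$,
\[
\int_Q\E|\Xi_t(\xi)|^p\,d\xi\le C(N,d,\kappa',p,Q).
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is an even integer. We may also assume that the $V_j$ are smooth and compactly supported. Indeed, multiplying by $\chi_R$ and mollifying in $(t,\xi)$ changes $\kappa'$ only by a constant factor. For fixed $R$, the resulting It\^o coefficients are uniformly Lipschitz and converge in $L^2([0,1];C_b)$ as the mollification is removed, so the solutions converge in $L^2$. The cutoff has no effect until the solution leaves the ball of radius $R$. Fatou's lemma thus transfers the bound to the original equation.

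Let $\varphi\in C_c^\infty(\R^N)$ and $u(s,\xi)=\E[\varphi(\Xi_t)\,|\,\Xi_s=\xi]$. This function is smooth, compactly supported in $\xi$, and solves $\partial_su+\frac12\sum_jV_j^2u+V_0u=0$, the vector fields acting as derivations. The weight $w=(1+|\xi|^2)^{-p-N}$ satisfies $|\dv(wV_j)|\le Cw$ for $j=0,\dots,d$. Integration by parts and Young's inequality give
\[
-\frac d{ds}\int u^2w=-\sum_j\int\Big((V_ju)^2w+u\,(V_ju)\dv(wV_j)\Big)-\int u^2\dv(wV_0)\le C\int u^2w .
\]
By Gronwall's lemma, $\int(\E\varphi(\Xi_t(\xi)))^2w(\xi)\,d\xi\le C\int\varphi^2w$. Take $\varphi(\xi)=\chi_R(\xi)|\xi|^p$ and let $R\to\infty$. The right side stays bounded, and $w$ is bounded below on $Q$. The claim follows from Fatou's lemma and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}]
STEP 1: reduction to compact support. The fields $\chi_Rb$ and $\chi_R\sigma_j$, $1\le j\le d$, satisfy Assumption \ref{growth} with a constant independent of $R$. Suppose the lemma is known for the corresponding processes $X^R,Y^R,Z^R$, with bounds independent of $R$. These processes coincide with $X,Y,Z$ on the event $\Omega_R=\{\sup_{t\le1}|X_t|<R\}$. We have $\PR(\Omega_R)\to1$, because the It\^o coefficients of $X$ grow linearly. For $R'>R$, the Malliavin derivatives of $X_t^R$ and $X_t^{R'}$ also coincide on $\Omega_R$, by the local property of $D$. The uniform bounds then make $X^R_t$ a Cauchy family in every $\DD^{2,p}$, and all the assertions pass to the limit.

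So we assume that the coefficients have compact support in $x$, and look for bounds that depend only on $n,d,\kappa,|x_0|$ and the exponent. The solution $X_t(x)$ started at $x$ is now $C^2$ in $x$, with $\nabla X_t(x)=Y_t(x)$. It lies in $\DD^{2,\infty}$, and the formula for $D_sX_t$ holds. Let $K$ be the closed unit ball around $x_0$. By linear growth, $X_t(x)=\cO(1)$ uniformly in $x\in K$.

\smallskip
STEP 2: bounds on average. For $\xi=(x,y,z)\in\R^n\times\R^{n\times n}\times\R^{n\times n}$ and $1\le j\le d$, define
\[
V_j(t,\xi)=\big(\sigma_j(t,x),\;\nabla\sigma_j(t,x)\,y,\;-z\,\nabla\sigma_j(t,x)\big),
\]
and define $V_0$ in the same way from $b$. These fields grow linearly. Their divergences are $\dv\sigma_j$ and $\dv b$, which are bounded. Writing \eqref{YZ} in Stratonovich form shows that $\Xi_t(\xi)=(X_t(x),Y_t(x)y,zZ_t(x))$. We apply Lemma \ref{energy} with
\[
Q=K\times\{|y-\Id|\le\tfrac12\}\times\{|z-\Id|\le\tfrac12\}.
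\]
On this set, $|y^{-1}|\le2$ and $|z^{-1}|\le2$. Hence $m_t(x)=1+|X_t(x)|+|Y_t(x)|+|Z_t(x)|$ satisfies
\begin{equation}\label{average}
\int_K\E\,m_t(x)^p\,dx\le C_p\qquad\text{for all }t\le1\text{ and }p\ge1 .
\end{equation}

\smallskip
STEP 3: bounds at $x_0$. Every second derivative $U$ of $X$, in the starting point or in the Malliavin sense, solves from some time $s$ on an equation
\[
dU_t=\sum_{j=0}^d\big(\nabla\sigma_j(t,X_t)\,U_t+h_j(t)\big)\,dW^j_t,\qquad h_j(t)=\nabla^2\sigma_j(t,X_t)[U'_t,U''_t].
\]
Here $U',U''$ are the corresponding first derivatives, and $|\nabla^2\sigma_j(t,x)|\le C(1+|x|)$ for $j=0,\dots,d$. It\^o's formula for $Z_tU_t$ gives
\begin{equation}\label{duhamel}
U_t=Y_t\Big(Z_sU_s+\sum_{j=0}^d\int_s^tZ_uh_j(u)\,dW^j_u-\sum_{j=1}^d\int_s^tZ_u\nabla\sigma_j(u,X_u)\,h_j(u)\,du\Big).
\end{equation}

First take $U_t=\partial_{x_i}\partial_{x_l}X_t(x)$. Then $s=0$, $U_0=0$, and the integrands in \eqref{duhamel} are bounded by $Cm_u(x)^4$. By Burkholder's inequality,
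\[
\E|U_t|^p\le C_p\,\E\,m_t(x)^{2p}+C_p\int_0^t\E\,m_u(x)^{8p}\,du .
\]
We integrate over $K$, and use \eqref{average} and $\partial_{x_i}Z_t=-Z_t(\partial_{x_i}Y_t)Z_t$. This gives
\[
\E\,\|Y_t\|^p_{W^{1,p}(K)}+\E\,\|Z_t\|^p_{W^{1,p}(K)}\le C_p\qquad\text{for all }p .
\]
Morrey's inequality with $p>n$ shows that $Y_t(x_0)$ and $Z_t(x_0)$ are $\cO(1)$. In particular, $D_s^jX_t=Y_tg_j(s)=\cO(1)$.

Finally take $x=x_0$ and $U_t=D^i_rD^l_sX_t$, where by symmetry $r<s\le t$. Then $U'=D^i_rX$, $U''=D^l_sX$ and $U_s=\nabla\sigma_l(s,X_s)D^i_rX_s$. All the factors in \eqref{duhamel} are now $\cO(1)$, and therefore so is $U_t$.
\end{proof}

\end{document}
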